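# Word length in surface groups by counting walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calegari proved that the powers of a non-simple element of a closed surface group have linearly growing word length with respect to the elements with at most $n$ self-crossings, at a rate at least of order $1/(\sqrt n+1)$. We give a short elementary proof by counting along the lifts of one simple closed geodesic. The proof uses no distance estimates. It gives explicit constants independent of the surface, and the correct dependence on the crossing number of the element.

## 1. Introduction

Let $S=\mathbb H^2/G$ be a closed orientable hyperbolic surface, so that $G=\pi_1(S)$. If $r\in G\setminus\{1\}$ is not a proper power, its *crossing number* $\operatorname{cr}(r)$ is the number of $G$-orbits of unordered pairs of crossing translates of its axis. Put $\operatorname{cr}(r^d)=d^2\operatorname{cr}(r)$ for $d\in\mathbb Z$. Let $w_n$ be word length with respect to the generating set
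$$S_n=\{e\in G:\operatorname{cr}(e)\le n\}.$$

### Previous results

Answering a question of Farb, Calegari [3, Theorem A] found constants $C_1>0$, $C_2$, $C_3$, depending on $S$, such that
$$w_n(a^m)\ \ge\ \frac{C_1m}{\sqrt n+C_2}-C_3\qquad\text{whenever }\operatorname{cr}(a)>0\text{ and }m,n\ge0. \tag{A}$$
He remarked that the dependence on $S$ is probably unnecessary. His proof uses:

- the Epstein–Fujiwara quasimorphisms of a hyperbolic group, with their quasigeodesic and defect estimates [6];
- the Morse lemma, and the existence of Cayley graph axes for bounded powers;
- an estimate of Calegari–Fujiwara [4] excluding reversed copies of long segments of an axis;
- a metric analysis of crossings under perturbation.

Two later papers treat qualitative versions through mapping class groups. Brandenbursky and Marcinkowski [1] determine exactly which elements are undistorted with respect to simple loops, using the Bestvina–Bromberg–Fujiwara quasimorphisms. Margalit and Putman [8] reprove that a generating set lying in finitely many mapping class group orbits gives a Cayley graph of infinite diameter, using theorems of Kra and Calegari–Fujiwara. Neither result gives the uniform inequality (A), for which Calegari's proof is the only one I know.

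### What is new

We prove the following strengthening of (A) without any of the tools listed above.

**Theorem.** *Let $\operatorname{cr}(a)>0$ and $m\ge1$. If $a^m=e_1\cdots e_k$ in $G$, then*
$$m\ \le\ 45k+5\sum_{i=1}^k\sqrt{\frac{\operatorname{cr}(e_i)}{\operatorname{cr}(a)}}.$$
*In particular, for all integers $m,n\ge0$,*
$$w_n(a^m)\ \ge\ \frac{m}{5\sqrt{n/\operatorname{cr}(a)}+45}.$$

Since $\operatorname{cr}(a)\ge1$, inequality (A) holds on every surface with $C_1=1/5$, $C_2=9$ and $C_3=0$. This confirms Calegari's remark.

The bound is sharp up to an absolute factor whenever $n\ge\operatorname{cr}(a)$. Indeed, put $t=\sqrt{n/\operatorname{cr}(a)}\ge 1$. Then $a^j\in S_n$ for $0\le j\le\lfloor t\rfloor$, so
$$\lceil m/(50t)\rceil\ \le\ w_n(a^m)\ \le\ \lceil 2m/t\rceil .$$

We keep Calegari's idea of counting copies of a piece of the axis of $a$, where $p$ copies should force $p^2$ crossings. The new point is to specify a copy only by its two *end walls*, which are lifts of a simple closed geodesic. Crossings then persist by connectedness, and the counting takes place in a tree.

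Counting functions of this kind go back to Brooks [2] and Epstein–Fujiwara [6]. The version for trees is in Clay–Forester–Louwsma [5, §6], and our Lemma 1 is the usual overlap argument for an acylindrical action on a tree. We prove what we need of these in full.

## 2. Conventions

Lines and segments are geodesics in $\mathbb H^2$. Two of them *cross* if they meet and do not lie in a common line. We use two textbook facts [7, Chapters 1 and 3].

- Every $e\in G\setminus\{1\}$ is a translation along its axis. The axis is the only line that $e$ preserves, and its stabilizer is infinite cyclic. In particular, an element preserving two distinct lines is trivial.
- Some finite collection of simple closed geodesics cuts $S$ into discs. Hence every closed geodesic meets a simple one.

A *period* of $e\ne1$ is a half-open segment $I=[y,ey)$ of its axis. The definition of crossing number can be restated as
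$$\#\{v\in G: vI\text{ crosses }I\}=2\operatorname{cr}(e). \tag{1}$$

To check this, write $e=r^d$, where $d\ge1$ and $r$ generates the stabilizer of the axis $A$. No element swaps two crossing lines, since it would fix their common point. So there are $2\operatorname{cr}(r)$ orbits of ordered pairs of crossing translates of $A$. Each orbit contains a pair $(A,vA)$, with $v$ unique up to replacement by $r^ivr^j$. If $z=A\cap vA$, this replacement moves the points $z,\ v^{-1}z$ of $A$ to $r^iz,\ r^{-j}v^{-1}z$. Exactly $d^2$ choices of $v$ put both points in $I$, which gives (1).

## 3. The proof

Fix $a$ with $\operatorname{cr}(a)>0$, and let $L$ be its axis, oriented in the direction of $a$. Choose a simple closed geodesic that meets the image of $L$ in $S$, and call its lifts *walls*. The walls form a $G$-invariant, locally finite family of disjoint lines. No translate of $L$ is a wall, because $L$ crosses one of its translates.

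Each wall separates the plane. So the complementary regions are the vertices of a tree $T$ whose edges are the walls. A segment not contained in a wall meets each wall at most once, and therefore follows a path without backtracking in $T$. In particular:

> **(W)** All segments from one given wall to another meet the same walls in the same order. The same holds for segments from one given region to another.

Choose a wall $W_0$ crossing $L$, and put $W_i=a^iW_0$. These walls cross $L$ in the order of their indices.

**Lemma 1.** *If $g\in G$ and $gL$ meets both $W_i$ and $W_{i+2}$, then $gL=L$.*

*Proof.* The element $a$ shifts the sequence of walls along $L$ by some number $\ell\ge1$ of places. Hence $b=gag^{-1}$ shifts the sequence of walls along $gL$ by $\ell$ places. By (W), the two sequences share the block of $2\ell+1$ consecutive walls from $W_i$ to $W_{i+2}$. So, for one choice of sign, $b^{\pm1}$ sends $W_i$ to $W_{i+1}$ and $W_{i+1}$ to $W_{i+2}$. Then $a^{-1}b^{\pm1}$ preserves two distinct lines. Thus $a=b^{\pm1}$, and $gL=L$. ∎

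A **pass** is an oriented segment that starts on $uW_0$ and ends on $uW_5$, for some $u\in G$.

**Lemma 2.** *If a period $I$ of $e\neq1$ contains $p$ passes with disjoint interiors, then $p^2\operatorname{cr}(a)\le\operatorname{cr}(e)$.*

*Proof.* Let $J\subset L$ be the period of $a$ running from $W_2$ to $W_3$, and let
$$X=\{g\in G: gJ\text{ crosses }J\}.$$
Then $X=X^{-1}$, and $|X|=2\operatorname{cr}(a)$ by (1).

*Claim. If $g\in X$ and $\alpha,\beta$ are segments from $W_0$ to $W_5$, then $\alpha$ and $g\beta$ cross at a point interior to both.*

The line $gL\ne L$ meets $J$. If it met $W_0$ it would also meet $W_2$, and if it met $W_5$ it would also meet $W_3$. By Lemma 1, it therefore misses $W_0$ and $W_5$. The same argument for $g^{-1}$ shows that $L$ misses $gW_0$ and $gW_5$.

By (W), $\alpha$ meets only walls that meet $L$, and $g\beta$ meets only walls that meet $gL$. So neither segment contains an endpoint of the other. If they meet at all, they cross at a point interior to both.

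Now let $(\alpha,\beta)$ vary over the connected space $(W_0\times W_5)^2$ of possible endpoints. Meeting is a closed condition, and crossing at an interior point is an open one. We have just seen that these conditions coincide, and they hold when $\alpha=\beta\subset L$. So they always hold, which proves the claim.

Write the given passes as $\tau_i=u_i\alpha_i$ for $1\le i\le p$, where $\alpha_i$ runs from $W_0$ to $W_5$. For each triple $(i,j,g)\in\{1,\dots,p\}^2\times X$, put $v=u_igu_j^{-1}$. By the claim, $v\tau_j=u_ig\alpha_j$ crosses $\tau_i=u_i\alpha_i$ at a point $z$ interior to both. Hence $vI$ crosses $I$.

Different triples give different elements $v$. Indeed, $v$ determines $z=I\cap vI$. The point $z$ determines $i$, the point $v^{-1}z$ determines $j$, and then $g=u_i^{-1}vu_j$. So (1) gives $p^2|X|\le2\operatorname{cr}(e)$. ∎

*Proof of the Theorem.* All points below are chosen off the walls. Let $N(x,y)$ be the largest number of passes with disjoint interiors that lie in $[x,y]$ and point from $x$ towards $y$. By (W), this depends only on the regions containing $x$ and $y$. The function
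$$h(x,y)=N(x,y)-N(y,x)$$
is antisymmetric and $G$-invariant.

**Step 1: a triangle inequality.** Suppose the region of $o$ lies on the path in $T$ between the regions of $x$ and $y$. Cutting this path at $o$ destroys at most one pass in a family with disjoint interiors, and families on the two pieces can be combined. Hence $N(x,y)-N(x,o)-N(o,y)\in\{0,1\}$. The same holds in the reverse direction, so
$$|h(x,y)-h(x,o)-h(o,y)|\le1.$$
Given any $x,y,z$, choose $o$ in the region at the centre of the tripod they span in $T$. Apply the last inequality to the three sides and use $h(o,y)+h(y,o)=0$. This gives
$$h(x,z)\le h(x,y)+h(y,z)+3. \tag{2}$$
Fix $x\in L$ and put $\phi(g)=h(x,gx)$. By (2) and invariance,
$$\phi(gg')\le\phi(g)+\phi(g')+3\qquad(g,g'\in G). \tag{3}$$

**Step 2: $\phi$ is large on $a^m$.** Every pass in $L$ points forwards. Indeed, if it runs from $uW_0$ to $uW_5$, then $u^{-1}L$ meets $W_0$ and $W_5$, hence also $W_2$. By Lemma 1, $u$ preserves $L$. It therefore acts on $L$ as a translation, so $uW_0$ precedes $uW_5$.

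Thus $N(a^mx,x)=0$. The segment $[x,a^mx]$ crosses $W_i$ for $m$ consecutive values of $i$, and each segment from $W_i$ to $W_{i+5}$ is a pass. Hence
$$\phi(a^m)\ge\lfloor (m-1)/5\rfloor\ge m/5-1. \tag{4}$$

**Step 3: $\phi$ is small on elements with few crossings.** For every $e\in G$ there is a point $y$ with
$$h(y,ey)\le N(y,ey)\le\sqrt{\operatorname{cr}(e)/\operatorname{cr}(a)}.$$
If $e=1$ or the axis of $e$ is a wall, then $e$ preserves a region, and $N(y,ey)=0$ for $y$ in that region. Otherwise, take $y$ on the axis of $e$ and apply Lemma 2.

Since $h(ey,ex)=-h(x,y)$, two applications of (2) give
$$\phi(e)\le h(x,y)+h(y,ey)+h(ey,ex)+6\le\sqrt{\operatorname{cr}(e)/\operatorname{cr}(a)}+6. \tag{5}$$

Finally, if $a^m=e_1\cdots e_k$, then (4), (3) and (5) give
$$\frac m5-1\ \le\ \phi(a^m)\ \le\ \sum_{i=1}^k\phi(e_i)+3(k-1)\ \le\ \sum_{i=1}^k\sqrt{\frac{\operatorname{cr}(e_i)}{\operatorname{cr}(a)}}+9k-3.$$
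This proves the first assertion. The second is trivial for $m=0$, and for $m\ge1$ it follows by taking $k=w_n(a^m)$ and all $e_i\in S_n$. ∎
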